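# A short proof of the Sly–Sun hardness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sly and Sun proved that the partition functions of the hard-core model and the antiferromagnetic Ising model are NP-hard to approximate on $d$-regular graphs, even within an exponential factor, throughout the tree non-uniqueness regime. We give a short, elementary proof. We draw the gadget for the reduction with probability proportional to the square of its partition function. The required property then follows from one count of types, the chain rule for entropy, and Chebyshev's inequality. The only substantial result assumed is the inapproximability of Max-Cut on cubic graphs.

## 1. Introduction

Fix $d\ge3$, $\lambda>0$ and $0\le\gamma<1$. For a loopless multigraph $G=(V,E)$ and $\sigma\in\{0,1\}^V$, put
$$
w_G(\sigma)=\prod_{v\in V}\lambda^{\sigma_v}\prod_{uv\in E}\gamma^{\sigma_u\sigma_v},\qquad Z_G=\sum_\sigma w_G(\sigma),\qquad \mu_G=w_G/Z_G,
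$$
where $0^0=1$. In this normalization, *conditioning a vertex to have spin $0$ is the same as deleting it*.

The case $\gamma=0$ is the hard-core model. On $d$-regular graphs, the Ising model with inverse temperature $\beta<0$ and field $B$ is the case $\gamma=e^{4\beta}$, $\lambda=e^{2B-2d\beta}$. Indeed, writing its spins as $2\sigma_v-1$ shows that its partition function is $e^{(\beta d/2-B)|V|}Z_G$.

**Theorem 1** (Sly–Sun [15]). *Suppose the model has more than one Gibbs measure on the infinite $d$-regular tree. Then the following hold on simple $d$-regular graphs.*

*(a) For some $c>0$, it is NP-hard to approximate $Z_G$ within a factor $e^{c|V|}$. In particular, there is no FPRAS unless $\mathrm{NP}=\mathrm{RP}$.*

*(b) Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm samples from $\mu_G$ within total variation distance $1/2$.*

This covers the hard-core model for all $\lambda>\lambda_c(d)=(d-1)^{d-1}/(d-2)^d$. It also covers the Ising model for every $B\in\mathbb R$ and every $\beta$ below the antiferromagnetic uniqueness threshold $\beta_{c,\mathrm{af}}(B,d)$.

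Like [15], we start from the following consequence of the PCP theorem.

**Gap Max-Cut** [2, 3]. *There is $\delta>0$ such that, given a cubic graph $J$ on $m$ vertices and a number $T$, it is NP-hard to distinguish $\operatorname{maxcut}(J)\ge T$ from $\operatorname{maxcut}(J)\le T-\delta m$.*

### Previous work

Dyer, Frieze and Jerrum [6] introduced random bipartite graphs as gadgets for this problem. Sly [14], building on the second moment analysis of Mossel, Weitz and Wormald [11], proved hard-core hardness just above $\lambda_c$. Galanis, Ge, Štefankovič, Vigoda and Yang [7] extended the range. Galanis, Štefankovič and Vigoda [8] settled the hard-core and zero-field Ising cases independently of [15]. Matching algorithms are due to Weitz [16] and to Sinclair, Srivastava and Thurley [12]. Recently Ju, Liu and Yin [10] obtained quantitative hard-core results in which $\lambda$ tends to $\lambda_c$ with the input size.

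I know of two proofs covering the full range of Theorem 1. In both, the difficulty is to construct a gadget whose terminals behave like a balanced mixture of two product measures.

* Sly and Sun [15] compute the free energy of locally tree-like bipartite graphs by interpolation. They then identify the local weak limits of the Gibbs measures, use expansion to obtain a global phase, and use extremality of tree measures to decouple the terminals.
* Galanis, Štefankovič and Vigoda [9] find the exponential rate of the second moment through matrix norms. They then use nondegenerate Hessians, sharp asymptotics of both moments, and small subgraph conditioning.

### What is new

The new contribution is the proof of the gadget statement, Proposition 5. The reduction needs only one good graph, so we may draw it from any convenient distribution. We weight each graph by $Z^2$. This cancels the normalizing constants of two independent Gibbs samples, so the variance of a Gibbs probability can be computed by counting.

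As a result, we never estimate the partition function of a typical graph, and we can ignore all polynomial factors. The proof uses none of the following: interpolation, local weak limits, expansion, sharp moment asymptotics, or small subgraph conditioning. It treats the hard-core and Ising models together. It does not give the additional results of [15] and [9] on free energies, typical graphs or multi-spin systems, which Theorem 1 does not need.

The other ingredients are known, and are proved here in full.

* The double cover and the form of the reduction come from [15], following [14].
* Lemmas 2 and 3 are versions of facts in [6, 8, 11, 15]. The Schwarzian derivative is a classical tool of one-dimensional dynamics [13].
* Lemma 4 is an entropic counterpart of the norm multiplicativity used in [9]. Its proof is the usual tensorization argument for entropy inequalities of Brascamp–Lieb type (see [4] for these).
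* Planting appears in [1], and planting two samples in [5]. Those works must compare the planted graph with a uniformly random one. We need no such comparison.

## 2. The two phases

The tree recursion
$$
f(x)=\lambda\Big(\frac{1+\gamma x}{1+x}\Big)^{d-1}
$$
is strictly decreasing, so it has a unique fixed point $x_*>0$. A *2-cycle* is a set $\{x,y\}$ of two distinct positive numbers with $f(x)=y$ and $f(y)=x$.

**Lemma 2.** *The map $f$ has at most one 2-cycle. Non-uniqueness on the tree implies*
$$
|f'(x_*)|=\frac{(d-1)(1-\gamma)x_*}{(1+x_*)(1+\gamma x_*)}>1. \tag{1}
$$

*Proof.* The Schwarzian derivative $Sh=h'''/h'-\frac32(h''/h')^2$ satisfies
$$S(h_1\circ h_2)=(Sh_1\circ h_2)\,(h_2')^2+Sh_2.$$
It vanishes on Möbius maps, and $S(x^{d-1})=(1-(d-1)^2)/(2x^2)<0$. Hence the increasing map $g=f\circ f$ has $Sg<0$. The function $u=(g')^{-1/2}$ satisfies $u''=-\frac12u\,Sg$, so it is strictly convex.

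Thus $g'=1$ at no more than two points. By Rolle's theorem $g$ has at most three fixed points, so $f$ has at most one 2-cycle. If there is one, its points lie on opposite sides of $x_*$. Then $u$ takes the value $1$ on both sides of $x_*$, so $u(x_*)<1$. This is (1).

Suppose there is no 2-cycle. Then the monotone sequences of iterates $g^j(0)$ and $g^j(\infty)$ both tend to $x_*$. In a rooted $(d-1)$-ary tree, the odds of spin $1$ at the root equal $\lambda\prod_i(1+\gamma x_i)/(1+x_i)$, where the $x_i$ are the odds in the subtrees of its children. By induction, any boundary condition at depth $2j$ gives odds in $[g^j(0),g^j(\infty)]$. Apply this to the subtrees hanging off a fixed ball in the $d$-regular tree. As the boundary recedes, the law on the ball converges to a single limit, uniformly in the boundary condition. So the Gibbs measure is unique. ∎

From now on we assume only (1). For $\gamma=0$ it says $x_*>1/(d-2)$, which is exactly $\lambda>\lambda_c(d)$ because $\lambda=x_*(1+x_*)^{d-1}$.

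Let $H$ denote Shannon entropy, with natural logarithms, and let $|X|$ be the number of ones in $X$. For a random pair $(X,Y)\in\{0,1\}^r\times\{0,1\}^r$, define
$$
F_r(X,Y)=d\,H(X,Y)-(d-1)\big(H(X)+H(Y)\big)+\mathbb E\big[(|X|+|Y|)\log\lambda+d\,\langle X,Y\rangle\log\gamma\big].
$$
If $\gamma=0$, we allow only outcomes with $\langle X,Y\rangle=0$ and omit the last term. In either case $F_r$ is a continuous function of the law of $(X,Y)$, which ranges over a compact simplex.

**Lemma 3.** *The map $f$ has a 2-cycle $x_+>x_-$, and $F_1$ has exactly two maximizers:*
$$
\pi_+(a,b)\propto x_+^a\,x_-^b\,\gamma^{ab}\qquad\text{and}\qquad \pi_-(a,b)=\pi_+(b,a).
$$

*Proof.* Let $\pi$ be a maximizer, viewed as a $2\times2$ table with marginals $\pi^X,\pi^Y$.

First, every allowed cell has positive mass. Otherwise some allowed empty cell shares a row or column with a nonempty cell. Mix $\pi$ with mass $\varepsilon$ on that empty cell. Up to $O(\varepsilon)$, the joint entropy increases by $\varepsilon\log(1/\varepsilon)$, one marginal entropy is unchanged, and the other increases by at most $\varepsilon\log(1/\varepsilon)$. So $F_1$ increases for small $\varepsilon$, a contradiction.

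Lagrange multipliers now give
$$\pi(a,b)^d\propto\lambda^{a+b}\gamma^{dab}\big(\pi^X(a)\pi^Y(b)\big)^{d-1}.$$
Thus $\pi(a,b)=x^ay^b\gamma^{ab}/z$ for some $x,y,z>0$, where
$$
x^d=\lambda\Big(\frac{\pi^X(1)}{\pi^X(0)}\Big)^{d-1}=\lambda\Big(\frac{x(1+\gamma y)}{1+y}\Big)^{d-1}.
$$
So $x=f(y)$, and likewise $y=f(x)$.

Suppose $x=y$. Then $x=x_*$ and $z=(1+x)(1+\gamma x)+(1-\gamma)x$. Move mass $\varepsilon$ from cell $(0,1)$ to cell $(1,0)$. The second derivative of $F_1$ at $\varepsilon=0$ is
$$
-\frac{2dz}{x}+\frac{2(d-1)z^2}{x(1+x)(1+\gamma x)}=\frac{2z}{x}\big(|f'(x_*)|-1\big)>0,
$$
contradicting maximality. Hence $\{x,y\}$ is the unique 2-cycle, and $\pi\in\{\pi_+,\pi_-\}$. Both are maximizers because $F_1$ is symmetric in $X$ and $Y$. ∎

**Lemma 4.** *A pair $(X,Y)$ maximizes $F_r$ if and only if the pairs $U_i=(X_i,Y_i)$, $1\le i\le r$, are independent and each has law $\pi_+$ or $\pi_-$.*

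*Proof.* The chain rule gives $H(X,Y)=\sum_iH(U_i\mid U_{<i})$. Since conditioning reduces entropy, it also gives $H(X)\ge\sum_iH(X_i\mid U_{<i})$, and likewise for $Y$. Therefore
$$
F_r(X,Y)\le\sum_{i=1}^r\mathbb E\,F_1\big(\text{law of }U_i\text{ given }U_{<i}\big)\le r\max F_1 .
$$
The stated product laws attain this bound.

Conversely, at any maximizer, the conditional law of $U_i$ given $U_{<i}$ is almost surely $\pi_+$ or $\pi_-$. Reordering the coordinates so that $i$ comes first shows that the unconditional law of $U_i$ is also $\pi_+$ or $\pi_-$. A nontrivial mixture of these two laws equals neither. So the conditional law is constant, and $U_i$ is independent of $U_{<i}$. ∎

Let $q_\pm=x_\pm/(1+x_\pm)$. For a sign $s$, let $\nu_s$ be the law of two independent bits with means $q_s$ and $q_{-s}$. Define a law on $\{0,1\}^2\times\{0,1\}^2$ by
$$
\kappa_s(a,b)=\pi_s(a_1,b_2)\,\pi_s(b_1,a_2).
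$$
It is symmetric in $a$ and $b$, and its marginal has full support. The formula for $\pi_s$ gives
$$
\kappa_s(00,b)=p\,\nu_s(b), \tag{2}
$$
where $p=\pi_+^X(0)\,\pi_+^Y(0)>0$ does not depend on $s$.

## 3. The gadget

A *gadget with $\ell$ ports* is a simple graph with $\ell$ disjoint ordered pairs of distinct vertices, called ports. The $2\ell$ port vertices have degree $d-1$, and all other vertices have degree $d$. The *port law* is the law of the port spins under the Gibbs measure. It is a distribution on $(\{0,1\}^2)^\ell$.

**Proposition 5.** *There is a constant $C=C(d,\lambda,\gamma)\ge1$ such that, for every $k\ge1$, some gadget with $dk$ ports has a port law $P$ satisfying*
$$
C^{-1}Q\le P\le CQ,\qquad\text{where } Q=\tfrac12\big(\nu_+^{\otimes dk}+\nu_-^{\otimes dk}\big).
$$

*Proof.* Fix $k$, and let $n\to\infty$ through even integers.

**Step 1: the random graph.** Take vertices $1,\dots,n$, each with $d$ labelled half-edges. Take $dn/2$ labelled edges, each with a first and a second end. A *wiring* is a bijection between half-edges and ends. It defines a $d$-regular multigraph $M$.

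The *double cover* $\widetilde M$ has two vertices $v^1,v^2$ for each vertex $v$ of $M$, and two edges $u^1v^2,u^2v^1$ for each edge $uv$. It is $d$-regular and loopless, since a loop of $M$ becomes a double edge. For a configuration $\sigma$ on $\widetilde M$, write $\sigma(v)=(\sigma_{v^1},\sigma_{v^2})$.

Choose a triple consisting of a wiring and two configurations $\sigma,\sigma'$, with probability proportional to
$$
w_{\widetilde M}(\sigma)\,w_{\widetilde M}(\sigma').
$$
Given the wiring, $\sigma$ and $\sigma'$ are independent samples from $\mu_{\widetilde M}$. The distribution of the triple does not depend on $k$.

**Step 2: counting types.** Give vertex $v$ the *colour* $(\sigma(v),\sigma'(v))\in\{0,1\}^4$. Give the same colour to its half-edges and to the ends wired to them. Let $X,Y$ be the colours of the first and second ends of a uniformly chosen edge. The law $\rho$ of $(X,Y)$ is the *type* of the triple. The empirical law $\alpha$ of the vertex colours is the average of the laws of $X$ and $Y$.

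Write $\overline Y=(Y_2,Y_1,Y_4,Y_3)$. All triples of type $\rho$ have the same weight,
$$
\lambda^{(n/2)\,\mathbb E_\rho(|X|+|Y|)}\;\gamma^{(dn/2)\,\mathbb E_\rho\langle X,\overline Y\rangle}.
$$
To specify such a triple, colour the ends, colour the vertices, and choose a colour-preserving wiring. In multinomial notation, the number of ways is
$$
\binom{dn/2}{\rho\,dn/2}\cdot\binom{n}{\alpha n}\cdot(dn)!\binom{dn}{\alpha\,dn}^{-1}. \tag{3}
$$
On a fixed alphabet, $\binom{N}{\xi N}=\exp(NH(\xi)+O(\log N))$ uniformly in $\xi$. So the total weight of type $\rho$ is $(dn)!\exp\big(\frac n2\Psi(\rho)+O(\log n)\big)$, where
$$
\Psi(\rho)=F_4(X,\overline Y)-(d-1)\big[2H(\alpha)-H(X)-H(Y)\big].
$$
If $\gamma=0$, we allow only types with $\langle X,\overline Y\rangle=0$, since the others have weight zero.

By strict concavity of entropy, the bracket is nonnegative and vanishes exactly when $X$ and $Y$ have the same law. By Lemma 4, the first term is maximal exactly when
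$$(X_1,Y_2),\quad(X_2,Y_1),\quad(X_3,Y_4),\quad(X_4,Y_3)$$
are independent with laws $\pi_{s_1},\dots,\pi_{s_4}$ for some signs $s_i$. The two marginals of $\pi_+$ differ, because $x_+\ne x_-$. So for such a product, the bracket vanishes exactly when $s_2=-s_1$ and $s_4=-s_3$. Hence $\Psi$ has exactly four maximizers,
$$
\kappa_s\otimes\kappa_{s'}\qquad(s,s'\in\{+,-\}),
$$
where the first factor describes $\sigma$ and the second describes $\sigma'$.

There are polynomially many types. Every allowed law whose entries are multiples of $2/n$ is a type, so there are types converging to a maximizer. Since $\Psi$ is continuous on a compact set, $\rho$ lies in any given neighbourhood of the four maximizers with probability $1-o(1)$.

Exchanging the two bits of $\sigma(v)$ at every $v$ preserves weights and exchanges $\kappa_+$ with $\kappa_-$. The same holds for $\sigma'$. Therefore
$$
\rho\ \text{ converges in distribution to }\ \kappa_s\otimes\kappa_{s'},\quad\text{with } s,s' \text{ independent uniform signs.} \tag{4}
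$$

**Step 3: Chebyshev's inequality.** Let $u_1,\dots,u_{dk}$ be the vertices reached along the half-edges of the vertices $1,\dots,k$. For $\tau\in(\{0,1\}^2)^{dk}$, put
$$
E_\tau=\{\sigma:\ \sigma(1)=\dots=\sigma(k)=00,\ \ \sigma(u_j)=\tau_j\text{ for all }j\},\qquad R_\tau=\mu_{\widetilde M}(E_\tau).
$$
The random variable $R_\tau$ depends only on the wiring. By Step 1,
$$
\mathbb E R_\tau=\mathbb P(\sigma\in E_\tau),\qquad \mathbb E R_\tau^2=\mathbb P(\sigma\in E_\tau,\ \sigma'\in E_\tau).
$$

Given the type, the three choices counted in (3) are uniform. So the colours of $1,\dots,k$ are drawn without replacement from a population with frequencies $\alpha$. Each of their half-edges is then wired to an end of its own colour, again drawn without replacement. Among the ends of colour $a$, the fraction whose opposite end has colour $b$ is $(\rho(a,b)+\rho(b,a))/(2\alpha(a))$.

Consider any sequence of types tending to $\kappa_s\otimes\kappa_{s'}$. The populations grow linearly in $n$ and the number of draws is fixed, so in the limit we may draw with replacement. The limiting type is symmetric and is a product. Hence, by (2), the events $\sigma\in E_\tau$ and $\sigma'\in E_\tau$ become independent, with probabilities $p^k\nu_s^{\otimes dk}(\tau)$ and $p^k\nu_{s'}^{\otimes dk}(\tau)$. Averaging by (4) gives
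$$
\mathbb ER_\tau\to p^kQ(\tau),\qquad \mathbb ER_\tau^2\to\big(p^kQ(\tau)\big)^2 .
$$
There are finitely many $\tau$, and each $Q(\tau)$ is positive. By Chebyshev's inequality, with probability $1-o(1)$,
$$
\tfrac12\,p^kQ(\tau)\le R_\tau\le2\,p^kQ(\tau)\qquad\text{for all }\tau. \tag{5}
$$

**Step 4: extracting a simple gadget.** Call a vertex of $M$ *bad* if it meets a loop or a multiple edge. By (4), with probability $1-o(1)$ every colour has frequency at least some constant $\eta>0$. Condition on any such colourings of the vertices and ends. Then $j\le4$ specified half-edges are wired to specified ends with probability $O(n^{-j})$.

There are $O(n^2)$ ways to specify a loop, with $j=2$, and $O(n^4)$ ways to specify two parallel edges, with $j=4$. So the conditional expected number of bad vertices is $O(1)$. By Markov's inequality there is a constant $D$, *independent of $k$*, such that for large $n$ there are at most $D$ bad vertices with probability at least $1/2$.

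Conditioned on this event, the law of $M$ is invariant under relabelling the vertices. Since degrees are bounded, with conditional probability $1-o(1)$ the vertices $1,\dots,k$ are at distance at least $3$ from each other and from all bad vertices. Fix a wiring that has these properties and satisfies (5). Then the $u_j$ are distinct, lie outside $\{1,\dots,k\}$, and are not bad.

Delete $v^1$ and $v^2$ from $\widetilde M$ for $v=1,\dots,k$. Call the result $G_0$, and take the pairs $(u_j^1,u_j^2)$ as ports. The degrees are as required. Deletion is conditioning on spin $0$, so the port law of $G_0$ is $R_\tau/\sum_{\tau'}R_{\tau'}$. By (5), it is within a factor $4$ of $Q$.

It remains to remove parallel edges. They join copies of bad vertices, so there are at most $dD$ of them. Replace each such edge $uv$ by a new $(d+1)$-clique with one edge $u^*v^*$ removed, together with the edges $uu^*$ and $vv^*$. The resulting graph $G$ is a gadget.

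The graphs $G$ and $G_0$ become identical when we delete the copies of bad vertices and the new vertices. These number at most $D'=2D+d(d+1)D$, and none belongs to a port. Since $\gamma\le1$, deleting a non-port vertex divides the total weight of configurations with given port spins by a factor in $[1,1+\lambda]$. So the two port laws agree within a factor $(1+\lambda)^{2D'}$. Take $C=4(1+\lambda)^{2D'}$. ∎

## 4. Proof of Theorem 1

Join two ports by two edges, first vertex to first and second to second. Suppose their spins are independent with laws $\nu_s$ and $\nu_{s'}$. With $\theta=1-\gamma$, the expected product of the two edge weights is
$$
\Gamma=(1-\theta q_+^2)(1-\theta q_-^2)\quad\text{if }s=s',\qquad
\Theta=(1-\theta q_+q_-)^2\quad\text{if }s\ne s'.
$$
Here $\Gamma>0$ and $\Theta-\Gamma=\theta(q_+-q_-)^2>0$. Since $C$ does not depend on the number of ports, we can choose a multiple $\ell$ of $d$ such that
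$$
L:=\ell\log(\Theta/\Gamma)\ \ge\ 8\log(2C)/\delta. \tag{6}
$$
Fix a gadget $G$ with $3\ell$ ports and port law $P$ from Proposition 5. This is one finite graph, independent of the input, and it is built into the reduction.

Given a cubic graph $J$ on $m$ vertices, take a copy of $G$ for each vertex. For each edge of $J$, join $\ell$ unused ports of one endpoint's copy to $\ell$ unused ports of the other's, in pairs as above. The resulting graph $G_J$ is simple and $d$-regular, and has $m|V(G)|$ vertices.

Let $\tau=(\tau_v)_{v\in V(J)}$ list the port spins of all copies, and let $I(\tau)\ge0$ be the product of the weights of the joining edges. Then
$$
Z_{G_J}=Z_G^m\sum_\tau I(\tau)\prod_vP(\tau_v).
$$
For $s\in\{+,-\}^{V(J)}$, let $\operatorname{cut}(s)$ count the edges of $J$ whose endpoints have different signs. By independence,
$$
W(s):=\sum_\tau I(\tau)\prod_v\nu_{s_v}^{\otimes3\ell}(\tau_v)=\Gamma^{3m\ell/2}\,e^{L\operatorname{cut}(s)}.
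$$
By Proposition 5, $Z_{G_J}/Z_G^m$ is within a factor $C^m$ of $2^{-m}\sum_sW(s)$. Writing $W_{\max}=\max_sW(s)$, we get
$$
(2C)^{-m}\,W_{\max}\le Z_{G_J}/Z_G^m\le C^m\,W_{\max}. \tag{7}
$$

**(a) Counting.** Put $A=\log Z_G+\frac32\ell\log\Gamma$. By (7),
$$
\big|\log Z_{G_J}-Am-L\operatorname{maxcut}(J)\big|\le m\log(2C).
$$
Let $c=\log(2C)/|V(G)|$. An approximation of $Z_{G_J}$ within a factor $e^{c|V(G_J)|}$ determines $\operatorname{maxcut}(J)$ to within $2m\log(2C)/L$. By (6), this is at most $\delta m/4$.

Any error below $\delta m/2$ solves Gap Max-Cut. So $A$ and $L$ may be replaced by fixed rational approximations, and the argument applies to arbitrary real parameters. The Ising normalization only changes the constant $A$. Finally, an FPRAS would give $\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$ by the self-reducibility of SAT.

**(b) Sampling.** Given a configuration on $G_J$, choose for each $v$ a sign $s_v$ maximizing $\nu_{s_v}^{\otimes3\ell}(\tau_v)$. This is a lookup in a fixed finite table, and it ensures $P(\tau_v)\le C\nu_{s_v}^{\otimes3\ell}(\tau_v)$. So the configurations that produce a given $s$ have total weight at most $Z_G^mC^mW(s)$.

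Sum over the at most $2^m$ relevant vectors $s$, and use (7) and (6):
$$
\mu_{G_J}\big(\operatorname{cut}(s)\le\operatorname{maxcut}(J)-\delta m\big)\le(2C)^{2m}e^{-L\delta m}\le(2C)^{-6m}\le\tfrac14 .
$$
If $\operatorname{maxcut}(J)\ge T$, a sampler with total variation error at most $1/2$ therefore produces a cut larger than $T-\delta m$ with probability at least $1/4$. If $\operatorname{maxcut}(J)\le T-\delta m$, no such cut exists. This solves Gap Max-Cut with one-sided error, so $\mathrm{NP}=\mathrm{RP}$. ∎
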